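\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Optimal bounds on memory effects from the local entropy production
of open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markovian quantum dynamics produces entropy at a nonnegative rate relative to
its instantaneous fixed point, and the converse is known to be false. We
determine how large the memory effects compatible with this second law can be.
Suppose that the states accessible at a given time include a copy of the state
space scaled by $r=1-e^{-\ell}$ about a full-rank fixed point, and let $\Gamma$
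be the sum of the relaxation rates. We show that the second law forces the
generator to lie within $O(\Gamma/r)$ of a Hamiltonian one. It also bounds the
rate of information backflow by a constant times $\Gamma/\ell$ for a qubit, and
$\Gamma\log(2+\ell)/\ell$ for three or more levels. Both orders are attained by
completely positive dynamics, for every $\ell$ and every full-rank fixed point
except the maximally mixed qubit state. That state is the only one for which
the second law is equivalent to Markovianity. For three or more levels we also
find the exact asymptotics: in units of the largest escape rate, the maximal
backflow rate is $(2+o(1))\log\ell/\ell$ as $\ell\to\infty$, whatever the
dimension and the fixed point.
\end{abstract}

\maketitle

\section{Introduction}

An open quantum system that is strongly coupled to its environment can regain
information it has lost \cite{BLP}. How this fits with thermodynamic
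irreversibility is a basic question of quantum thermodynamics, and the answer
depends on how entropy production is defined \cite{Esposito,Landi}. One
definition needs only the reduced dynamics. It extends Spohn's formula
\cite{Spohn} by measuring how fast the state approaches an instantaneous fixed
point (IFP) of the master equation, in relative entropy
\cite{Strasberg,Theret,PCB}.

The sign of this rate $\sigma$ has often been compared with non-Markovianity
\cite{Marcantoni,Strasberg,Theret}. Picatoste, Colla and Breuer \cite{PCB}
established the chain
\begin{equation}\label{chain}
\text{P-divisibility}\ \Rightarrow\ \sigma\ge0\ \Rightarrow\
\mathrm{Re}\,\lambda_i\le0 .
\end{equation}
Here $\lambda_i$ are the eigenvalues of the generator, $\sigma\ge0$ is meant for
all initial states, and the second step assumes that a neighborhood of the IFP
is accessible. They disproved the converse of the first step with a qubit
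example; numerical examples were found by Th\'eret, Sugny and Latune
\cite{Theret}. The converse does hold if $\sigma\ge0$ is imposed on all states,
including those that the dynamics can no longer reach. This was shown for
phase-covariant qubits in Ref.~\cite{Theret} and in any finite dimension in
Ref.~\cite{PCB}. That a contraction of the state space can hide later memory
effects was noticed earlier for the mutual information \cite{DeSantis} and the
Fisher information \cite{Abiuso}.

These results do not say how much memory the second law permits once part of
the state space has become inaccessible. Here we answer this question in every
finite dimension. We prove a quantitative converse to the first implication in
Eq.~\eqref{chain}, using accessible states only, and show that it is optimal.
The equivalence of Refs.~\cite{Theret,PCB} is its limiting case. We also
strengthen the second implication to a bound on the whole generator, apart from
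its Hamiltonian.

Section~\ref{sec:open} introduces the rates that describe relaxation and memory.
In Sec.~\ref{sec:generator} we state the second law and derive the bound on the
generator. Section~\ref{sec:upper} bounds the backflow of information,
Sec.~\ref{sec:lower} constructs dynamics that attain the bounds, and
Sec.~\ref{sec:assumptions} examines the assumptions. We conclude in
Sec.~\ref{sec:conclusions}. Two technical steps are carried out in the
appendices.

\section{Open quantum systems}\label{sec:open}

\subsection{Time-local generators and relaxation rates}

We consider a $d$-level system with state space $\cS$. Its dynamical map
$\Phi_t$ is completely positive (CP), trace preserving, invertible and piecewise
continuously differentiable, with $\Phi_0=\mathrm{id}$. We usually fix $t$ and
write $\cL=\dot\Phi_t\Phi_t^{-1}$. By a generator we mean any
Hermiticity-preserving linear map with $\Tr\,\cL[X]=0$ for all $X$. Hamiltonian
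generators are written $\cH[X]=-i[H,X]$. For matrices, $\|\cdot\|$ is the trace
norm, and for superoperators it is the norm induced on Hermitian matrices.

For a unit vector $\varphi$ let $P_\varphi=|\varphi\rangle\langle\varphi|$. The
transition rate to an orthogonal unit vector $\psi$ and the escape rate are
\begin{equation}
w(\varphi,\psi)=\langle\psi|\cL[P_\varphi]|\psi\rangle,\quad
W(\varphi)=-\langle\varphi|\cL[P_\varphi]|\varphi\rangle .
\end{equation}
We use three measures of the strength of the dissipation:
\begin{gather}
\Gamma=-\sum_i\mathrm{Re}\,\lambda_i=-\frac{d}{dt}\log\det\Phi_t,\\
W=\max_\varphi W(\varphi),\qquad N=\min_H\|\cL-\cH\| .
\end{gather}
None changes when a Hamiltonian generator is added to $\cL$. The first is minus
the trace of $\cL$, and gives the rate at which the accessible volume shrinks
\cite{Lorenzo}. The Haar average of $P_\varphi\otimes P_\varphi$ is
$(\openone+\text{swap})/[d(d+1)]$, so the average of $W(\varphi)$ is
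$\Gamma/[d(d+1)]$. Hence
\begin{equation}\label{GWN}
\frac{\Gamma}{d(d+1)}\le W\le N .
\end{equation}

\subsection{Non-Markovianity}

We identify Markovianity with P-divisibility. It holds at time $t$ if
$e^{\tau\cL}$ is a positive map for all $\tau\ge0$, which is equivalent to
$w(\varphi,\psi)\ge0$ for all orthogonal pairs \cite{Kossakowski}. It is also
equivalent to the absence of growth in the norm of every Helstrom matrix
$\Delta(t)=\Phi_t[p_1\rho_1-p_2\rho_2]$ \cite{CKR,Wissmann}. We therefore
quantify memory by the backflow rate
\begin{equation}
m=\sup_{\Delta\ne0}\frac{d^+}{dt}\log\|\Delta(t)\| ,
\end{equation}
where $d^+/dt$ is the right derivative. Since $\Phi_t$ is invertible, every
nonzero Hermitian matrix is a multiple of some $\Delta(t)$. Thus $m$ depends
only on $\cL$.

Let $Q_\varphi=\openone-P_\varphi$, and let $Y_-\ge0$ denote the negative part
of $Y$. Then
\begin{equation}\label{m}
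m=2\max_\varphi\Tr\big(Q_\varphi\cL[P_\varphi]Q_\varphi\big)_- .
\end{equation}
Indeed, for traceless Hermitian $Y$, first-order perturbation theory gives
$\|P_\varphi+\tau Y\|=1+2\tau\Tr(Q_\varphi YQ_\varphi)_-+o(\tau)$. The triangle
inequality, applied to the spectral decomposition of $\Delta(t)$, shows that no
other matrix grows faster.

It follows that $m=0$ exactly when the dynamics is P-divisible at time $t$, and
that $m\ge-2w(\varphi,\psi)$ for every orthogonal pair. Moreover, $m$ is
subadditive in $\cL$ and independent of the Hamiltonian part, so that $m\le N$.

\section{Entropy production and the generator}\label{sec:generator}

\subsection{Local second law and accessible states}

As in Ref.~\cite{PCB}, we assume that the IFP is a full-rank state $\pi$, so
$\cL[\pi]=0$. Its eigenvalues $\pi_i$ are bounded below by some $p>0$. The
entropy production rate in a full-rank state $\rho$ is
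\begin{equation}\label{sigma}
\sigma_\cL(\rho)=-\Tr\{\cL[\rho](\log\rho-\log\pi)\}.
\end{equation}
This expression is linear in $\cL$. It is also homogeneous of degree one in
$\rho$, so we may evaluate it on unnormalized matrices. We say that the
\emph{second law} holds at time $t$ if $\sigma_\cL(\rho)\ge0$ for all full-rank
$\rho\in\Phi_t[\cS]$. If $m=0$, then $\sigma_\cL\ge0$ on all full-rank states,
because the relative entropy $D(\rho\|\pi)$ does not increase under positive
trace-preserving maps \cite{MHR}.

To measure the size of the accessible set, we compare it with the scaled state
spaces
\begin{equation}
\cS_r=(1-r)\pi+r\cS=\{\rho\in\cS:\rho\ge(1-r)\pi\}.
\end{equation}
Let $r(t)$ be the largest $r\le1$ with $\cS_r\subseteq\Phi_t[\cS]$, or zero if
there is none. We always write
\begin{equation}
\ell=-\log(1-r).
\end{equation}
The condition $r(t)>0$ says that a neighborhood of the IFP is accessible, which
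is the assumption behind Eq.~\eqref{chain}. It holds at all times when the IFP
is constant, since then $\Phi_t[\pi]=\pi$.

In Secs.~\ref{sec:rigid} and \ref{sec:upper} our only hypothesis is
\begin{equation}\label{hyp}
\sigma_\cL\ge0\ \text{ on }\cS_r,\qquad 0<r<1 .
\end{equation}
The second law implies it whenever $r\le r(t)$. The IFP may depend on time and
need not be unique. In these two sections and in App.~\ref{app:rigid}, the
constants $C$ and those implied by $O(\cdot)$ depend only on $d$ and $p$, and
may change from line to line.

\subsection{Relation between the second law and the distance from unitary
dynamics}\label{sec:rigid}

We now show that the sum of the relaxation rates controls the whole
non-Hamiltonian part of the generator. This requires the expansion of
Eq.~\eqref{sigma} to third order.

Let $K$, $T$ and $F$ be the second, third and fourth derivatives of
$\Tr\{\rho\log\rho\}$ at $\pi$, viewed as symmetric multilinear forms on
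Hermitian matrices. The form $K$ is the Kubo-Mori inner product, and
$K(\pi,X)=\Tr X$. For any generator $\cD$ we define
\begin{align}
K_\cD(X,Y)&=K(\cD X,Y)+K(X,\cD Y),\\
T_\cD(X,Y,Z)&=T(\cD X,Y,Z)+T(X,\cD Y,Z)\nonumber\\
&\quad+T(X,Y,\cD Z).
\end{align}
The function $s_\cD(\rho)=\Tr\{\cD[\rho]\log\rho\}$ then has the second and
third derivatives
\begin{equation}\label{jets}
K_\cD+T(\cD\pi,\cdot,\cdot),\qquad T_\cD+F(\cD\pi,\cdot,\cdot,\cdot)
\end{equation}
at $\pi$. It vanishes identically when $\cD$ is Hamiltonian.

Now $\sigma_\cL$ differs from $-s_\cL=-s_{\cL-\cH}$ by a linear function, and it
vanishes at $\pi$ together with its first derivative. For $\|X\|\le p/2$,
Taylor's theorem therefore gives
\begin{align}\label{taylor}
\sigma_\cL(\pi+X)=&-\tfrac12K_\cL(X,X)-\tfrac16T_\cL(X,X,X)\nonumber\\
&+O(N\|X\|^4).
\end{align}
If $\|X\|\le rp/2$, then $\pi+X\ge(1-r)\pi\,\Tr(\pi+X)$. By homogeneity and
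Eq.~\eqref{hyp}, the expression \eqref{taylor} is nonnegative for all such $X$.

Letting $X\to0$ shows that $-K_\cL$ is positive semidefinite. Its trace in a
$K$-orthonormal basis is $2\Gamma$. Hence $\Gamma\ge0$ and
\begin{equation}\label{quad}
0\le-K_\cL\le2\Gamma K .
\end{equation}
Applied to the Hermitian and anti-Hermitian parts of an eigenmatrix, this
reproduces $\mathrm{Re}\,\lambda_i\le0$.

Next we insert $\pm X$ with $\|X\|=s\le rp/2$ into Eq.~\eqref{taylor}. Since the
cubic term is odd, $|T_\cL(X,X,X)|\le C(\Gamma s^2+Ns^4)$. Polarization then
bounds the norm of the trilinear form:
\begin{equation}\label{cubic}
\|T_\cL\|\le C(\Gamma/s+Ns).
\end{equation}

The remaining ingredient is algebraic. In App.~\ref{app:rigid} we prove that
every generator with $\cL[\pi]=0$ satisfies
\begin{equation}\label{rigid}
N\le C\big(\|K_\cL\|+\|T_\cL\|\big).
\end{equation}
Maps that preserve the relative entropy globally are known to be unitary or
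antiunitary conjugations \cite{Molnar}. Equation~\eqref{rigid} is a stable,
infinitesimal counterpart that uses only two Taylor coefficients at one state.

Equations \eqref{quad}--\eqref{rigid} give $N\le C_1(\Gamma/s+Ns)$ for a
constant $C_1$. We choose $s=r\min\{p/2,1/(2C_1)\}$ and absorb the last term
into the left-hand side. Thus we have shown
\begin{equation}\label{result1}
\sigma_\cL\ge0\text{ on }\cS_r\ \Rightarrow\
\min_H\|\cL-\cH\|\le C\,\frac{\Gamma}{r}.
\end{equation}
In particular, if $\Gamma=0$ the generator is Hamiltonian. Since $\cH$ is a
normal superoperator, the Bauer-Fike theorem \cite{Bhatia} also places every
$\lambda_i$ within $C\Gamma/r$ of $-i\omega$ for some Bohr frequency $\omega$ of
the minimizing $H$.

\section{Connection between the second law and the size of memory effects}

We first bound $m$ from above under the hypothesis \eqref{hyp}. We then show by
examples that the bounds cannot be improved.

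\subsection{A positive entropy production rate limits the backflow of
information}\label{sec:upper}

For $\ell\le1$ we have $r\ge\ell/2$, and Eq.~\eqref{result1} gives
\begin{equation}\label{small}
m\le N\le C\Gamma/\ell .
\end{equation}
For $\ell\ge1$, Eqs.~\eqref{GWN} and \eqref{result1} show that $\Gamma$, $W$ and
$N$ agree up to constant factors. To obtain a bound that decays with $\ell$, we
test the second law near the boundary of the state space, as in
Ref.~\cite{PCB}. The intermediate eigenvalues of the test state must now be
balanced against the smallest ones.

Assume $m>0$, and let $\varphi$ attain the maximum in Eq.~\eqref{m}. Let $P_-$
project onto the negative eigenspaces of $Q_\varphi\cL[P_\varphi]Q_\varphi$, and
put $P_+=Q_\varphi-P_-$. For $\ell$ large we take
\begin{equation}
X=P_\varphi+\eta P_++\varepsilon P_-,\quad
\varepsilon=de^{-\ell}\le\eta\le1 .
\end{equation}
Since $X\ge\varepsilon\openone\ge e^{-\ell}\pi\Tr X$, the state $X/\Tr X$ lies
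in $\cS_r$.

Write $\cL=\cH+\cD$ with $\|\cD\|=N$. From $\cH[\pi]=-\cD[\pi]$ we get
$[H,\pi]=O(N)$. Comparing entries in the eigenbasis of $\pi$ gives
$[H,\log\pi]=O(N)$, and hence $\Tr\{\cL[X]\log\pi\}=O(N)$. In the term with
$\log X$ the Hamiltonian drops out, and we use
\begin{gather}
-\log X=Q_\varphi\log(1/\eta)+P_-\log(\eta/\varepsilon),\\
\Tr\{Q_\varphi\cD[X]\}=W(\varphi)+O(\eta N),\\
\Tr\{P_-\cD[X]\}=-m/2+O(\eta N).
\end{gather}
The inequality $\sigma_\cL(X)\ge0$ becomes
\begin{equation}\label{key}
\frac m2\log\frac\eta\varepsilon\le W(\varphi)\log\frac1\eta
+CN\Big(1+\eta\log\frac1\varepsilon\Big).
\end{equation}

We choose $\eta=1/\ell$, which gives
\begin{equation}
\frac m2\big[\ell-\log(d\ell)\big]\le W\log\ell+CN .
\end{equation}
For large $\ell$ this implies first $m\le CN\log\ell/\ell$, and then
$m\log(d\ell)\le CN$. Moving that term to the right and using $N\le CW$, we find
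\begin{equation}\label{result2}
m\le2W\,\frac{\log\ell+C}{\ell}\qquad(\ell\ge1).
\end{equation}
The remaining bounded range of $\ell\ge1$ is covered by $m\le N\le CW$ after
enlarging $C$.

For a qubit, $P_+=0$ and $W(\varphi)=-m/2$. Taking $\eta=\varepsilon$ in
Eq.~\eqref{key} gives $m\log(1/\varepsilon)\le CN$. Hence $m\le C\Gamma/\ell$,
without the logarithm. If in addition $\pi=\openone/2$, then $K$ is a multiple
of the Hilbert-Schmidt product. Equation~\eqref{quad} then says
$W(\varphi)\ge0$ for all $\varphi$, so $m=0$. This elementary case includes the
unital phase-covariant one of Ref.~\cite{PCB}; see also Ref.~\cite{Theret25}.

Collecting the cases, we have proven
\begin{equation}\label{result3}
\sigma_\cL\ge0\text{ on }\cS_r\ \Rightarrow\ m\le C\,\Gamma\,h_d(\ell),
\end{equation}
where
\begin{equation}
h_2(\ell)=\frac1\ell,\qquad h_d(\ell)=\frac{\log(2+\ell)}{\ell}\quad(d\ge3).
\end{equation}

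If $\sigma_\cL\ge0$ on all full-rank states, we may let $\ell\to\infty$ and
obtain $m=0$. This is the equivalence proved in Refs.~\cite{Theret,PCB}. For
finite $\ell$, Eq.~\eqref{result3} guarantees that a backflow rate above the
threshold is accompanied by negative entropy production for some initial state.

The constant is uniform in $\pi$ at fixed $p$, so the bound can be integrated
even when the IFP moves. Suppose that throughout $[t_1,t_2]$ the second law
holds, $r(t)\ge r$ and $\pi_i\ge p$. Then every Helstrom matrix obeys
\begin{equation}
\frac{\|\Delta(t_2)\|}{\|\Delta(t_1)\|}\le
\left(\frac{\det\Phi_{t_1}}{\det\Phi_{t_2}}\right)^{Ch_d(\ell)} .
\end{equation}
Any revival of distinguishability must therefore be accompanied by a loss of
accessible volume.

\subsection{Can the bounds be improved?}\label{sec:lower}

Fix a full-rank state $\pi$, other than the maximally mixed state of a qubit.
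Consider all smooth CP dynamics that have $\pi$ as their unique IFP and obey the
second law \emph{at all times}. We write $\sup_\ell$ for the supremum over these
dynamics and over all times with $r(t)\ge1-e^{-\ell}$ and $\Gamma>0$. We will
show that
\begin{equation}\label{result4}
c\,h_d(\ell)\le\sup\nolimits_\ell\frac m\Gamma\le C\,h_d(\ell)
\quad\text{for all }\ell>0,
\end{equation}
with $c>0$, and that
\begin{equation}\label{result5}
\lim_{\ell\to\infty}\frac{\ell}{\log\ell}\,\sup\nolimits_\ell\frac mW=2
\qquad(d\ge3).
\end{equation}
From here on the constants may depend on $\pi$.

The upper bounds are Eqs.~\eqref{result3} and \eqref{result2}. The supremum is
nonincreasing in $\ell$, so it suffices to prove the lower bounds for small and
for large $\ell$.

\subsubsection{From generators to dynamical maps}\label{sec:embed}

Let $\cL$ be a generator with $\cL[\pi]=0$ and
\begin{equation}\label{strict}
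\sigma_\cL>0\ \text{ on }\cS_{r'}\setminus\{\pi\},\qquad 0<r<r'<1 .
\end{equation}
We show that $\cL$ occurs in a dynamics of the above class at a time $t_0$ with
$r(t_0)\ge r$. The idea of first contracting the state space is taken from
Refs.~\cite{DeSantis,Abiuso,PCB}.

The reset generator $\cR[X]=\pi\Tr X-X$ commutes with $\cL$. By Pinsker's
inequality,
\begin{equation}\label{reset}
\sigma_\cR(\rho)=D(\rho\|\pi)+D(\pi\|\rho)\ge\|\rho-\pi\|^2 .
\end{equation}
Choose $t_0$ with $r<e^{-t_0}<r'$. Let $\chi(t)\in[0,1]$ be smooth and supported
in $[t_0-\tau,t_0+\tau]$, with $\chi(t_0)=1$, and set
$\cL_t=(1-\chi)\cR+\chi\cL$.

Before the time $t_0-\tau$ the dynamics is the CP semigroup $e^{t\cR}$.
Afterwards $\Phi_t=e^{(t-t_0+\tau)\cR}\Psi_t$, where
\begin{equation}
\Psi_t=e^{(t_0-\tau)\cR}\exp\Big[(\cL-\cR)\int_0^t\chi(s)\,ds\Big].
\end{equation}
As $\tau\to0$, $\Psi_t$ converges to $e^{t_0\cR}$ uniformly in $t$. This limit
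has a positive definite Choi matrix and maps $\cS$ onto $\cS_{e^{-t_0}}$.

For small $\tau$, therefore, $\Phi_t$ is CP at all times and
$\cS_r\subseteq\Phi_{t_0}[\cS]$. Also $\Phi_t[\cS]\subseteq\cS_{r'}$ for
$t\ge t_0-\tau$. The second law follows from Eqs.~\eqref{strict} and
\eqref{reset} by linearity in the generator. The IFP is unique, since a nonzero
traceless Hermitian $X$ with $\cL_t[X]=0$ would give a vanishing entropy
production rate at $\pi+sX$ for small $s$.

It remains to find generators that satisfy Eq.~\eqref{strict} and have large
$m$.

\subsubsection{Strongly contracted state space}

Consider the generators $\cA$ with $\cA[\pi]=0$ and $K_\cA=0$. They correspond
to the $K$-antisymmetric maps on traceless Hermitian matrices, so they have
$\Gamma=0$ and form a space of dimension $(d^2-1)(d^2-2)/2$. The Hamiltonian
generators that annihilate $\pi$ form a space of dimension at most $d^2-1$, and
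of dimension one for a qubit with $\pi\ne\openone/2$. We can therefore fix a
non-Hamiltonian $\cA$.

This generator has $m(\cA)>0$. Otherwise $\sigma_\cA$ would be nonnegative
everywhere, and Eq.~\eqref{result1} would make $\cA$ Hamiltonian.

For small $r$ we put $r'=2r$ and $\cL=\cR+(\kappa/r)\cA$, with $\kappa>0$. On
$\cS_{r'}$ we have $\|\rho-\pi\|\le4r$, and Eq.~\eqref{taylor} gives
$|\sigma_\cA(\rho)|\le C\|\rho-\pi\|^3$. Thus
\begin{equation}
\sigma_\cL(\rho)\ge(1-4C\kappa)\|\rho-\pi\|^2 ,
\end{equation}
and Eq.~\eqref{strict} holds for a small $\kappa$ independent of $r$. Here
$\Gamma=d^2-1$, while subadditivity and $\|\cR\|\le2$ give
$m\ge\kappa\,m(\cA)/r-2$. This proves Eq.~\eqref{result4} for small $\ell$.
Since $N\ge m$, the factor $1/r$ in Eq.~\eqref{result1} is optimal as well.

In the next two constructions $\ell$ is large and $1-r'=e^{-\ell}/2$. The
eigenvalues of every $\rho\in\cS_{r'}$ are then at least $pe^{-\ell}/2$.

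\subsubsection{Qubits}

Let $\pi$ have the Bloch vector $(0,0,b)$ with $0<b<1$. We use the
phase-covariant generator \cite{Filippov}
\begin{equation}
\dot v_x=-\gamma v_x,\quad\dot v_y=-\gamma v_y,\quad\dot v_z=-(v_z-b).
\end{equation}
Write $v=|\vec v|$, $v_\perp^2=v_x^2+v_y^2$ and
\begin{equation}\label{g}
g(v)=\frac{\mathrm{artanh}\,v}{v}=\sum_{k\ge0}\frac{v^{2k}}{2k+1}.
\end{equation}
Up to a multiple of the identity, $\log\rho=g(v)\,\vec v\cdot\vec\sigma$, with
$\vec\sigma$ the Pauli matrices. The entropy production rate is therefore
\begin{align}
\sigma_\gamma&=g(v)\gamma v_\perp^2+(b-v_z)\big[g(b)b-g(v)v_z\big]
\label{form1}\\
&=g(b)\big[\gamma v_\perp^2+(v_z-b)^2\big]+\big[g(v)-g(b)\big]u,
\label{form2}
\end{align}
where $u=\gamma v_\perp^2+v_z(v_z-b)$. On the Bloch sphere $u=2W(\varphi)$, so
$m\ge-u$ there.

P-divisibility is marginal at $\gamma_0=(1-\sqrt{1-b^2})/2$. For this value,
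\begin{equation}\label{u}
u=(1-\gamma_0)(v_z-z_0)^2-\gamma_0(1-v^2),
\end{equation}
with $z_0=b/(1+\sqrt{1-b^2})<1$. We claim that on the whole open ball
\begin{equation}\label{claim}
\sigma_{\gamma_0}\ge\tfrac12\gamma_0v_\perp^2+(v_z-b)^2 .
\end{equation}
We distinguish three regions.

(a) $v\le b$. Since $1\le g(v)\le g(b)$, the bracket in Eq.~\eqref{form1} is at
least $b-v_z\ge0$, and the claim follows.

(b) $v>b$ and $u\ge0$. The claim follows directly from Eq.~\eqref{form2}.

(c) $v>b$ and $u<0$. Then $0<v_z<b$, so $v^2-b^2\le v_\perp^2$. The series
\eqref{g} gives
\begin{equation}
g(v)-g(b)\le(v^2-b^2)\sum_{k\ge1}\frac{kv^{2k-2}}{2k+1}
\le\frac{v_\perp^2}{2(1-v^2)} .
\end{equation}
By Eq.~\eqref{u}, $-u\le\gamma_0(1-v^2)$. The last term of Eq.~\eqref{form2} is
thus at least $-\gamma_0v_\perp^2/2$, which proves the claim.

On $\cS_{r'}$ we have $1-v^2\ge pe^{-\ell}$, and hence
\begin{equation}
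g(v)\le1-\tfrac12\log(1-v^2)\le G\equiv1+\tfrac12(\ell-\log p).
\end{equation}
Now take $\gamma=\gamma_0-\delta$ with $\delta=\gamma_0/(4G)$. Since
$\sigma_\gamma=\sigma_{\gamma_0}-\delta g(v)v_\perp^2$, Eq.~\eqref{claim}
implies Eq.~\eqref{strict}. Evaluating $u$ on the sphere at $v_z=z_0$ gives
$m\ge\delta(1-z_0^2)$, while $\Gamma=1+2\gamma\le2$. This completes the proof of
Eq.~\eqref{result4} for $d=2$.

\subsubsection{Three or more levels}\label{sec:levels}

We work in an eigenbasis of $\pi$, with matrix units $E_{ij}=|i\rangle\langle j|$
and with $\pi_1$ the smallest eigenvalue. For a real matrix $J$ with
$\sum_jJ_{ij}=\sum_jJ_{ji}$ for all $i$, define
\begin{equation}
\cG_J[X]=\sum_{i,j}\frac{J_{ij}}{\pi_i}
\Big(X_{ii}E_{jj}-\tfrac12\{E_{ii},X\}\Big).
\end{equation}
Then $\cG_J[\pi]=0$, and for orthogonal $\varphi$ and $\psi$,
\begin{equation}\label{wJ}
w(\varphi,\psi)=\sum_{i,j}\frac{J_{ij}}{\pi_i}|\varphi_i|^2|\psi_j|^2 .
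\end{equation}

Let $J^s$ have all entries equal to one, except for $J^s_{12}=J^s_{21}=0$. For
fixed $\theta,\kappa\in(0,1)$ we set
\begin{gather}
J^0=\pi_1(E_{13}+E_{31})+\theta(J^s+E_{13}+E_{32}+E_{21}),\nonumber\\
\cL_0=\cG_{J^0},\qquad\cM=\cG_{\pi_1(E_{12}+E_{21})},\nonumber\\
\cL=\cL_0-\delta\cM,\qquad\delta=\kappa\,\frac{\log\ell}{\ell}.
\label{example}
\end{gather}
The rate for $1\to2$ is negative, but the two levels remain connected through
$1\to3\to2$. If level 2 is almost empty, this detour produces entropy at a rate
of order $\log\ell$ however level 3 is populated. This compensates the negative
contribution, of order $\delta\ell$. In App.~\ref{app:positive} we prove that
Eq.~\eqref{strict} holds for all sufficiently large $\ell$, including for states
with coherences.

Since $w(|1\rangle,|2\rangle)=-\delta$, we have $m\ge2\delta$. The first term of
$J^0$ contributes at most $|\varphi_1|^2+(\pi_1/\pi_3)|\varphi_3|^2\le1$ to
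$W(\varphi)$. Hence $W\le1+C(\theta+\delta)$ and $\Gamma\le C$, with $C$
independent of $\theta$. This completes the proof of Eq.~\eqref{result4}.
Letting first $\ell\to\infty$ and then $\theta\to0$ and $\kappa\to1$ proves
Eq.~\eqref{result5}.

\subsection{Role of the assumptions}\label{sec:assumptions}

Two qubit examples with piecewise constant generators delimit the results. In
both, a reset semigroup acts first, and a second generator then acts for a short
time. The map remains CP, because its Choi matrix is positive definite at the
time of the switch.

The first example shows that $r(t)>0$ is needed. We reset toward $(0,0,b)$ until
all accessible states satisfy $v_z>v_\perp$, and then apply
$\dot{\vec v}=(v_x,v_y,-v_z)$. The new IFP is $\openone/2$, which is
inaccessible. We have $\sigma=g(v)(v_z^2-v_\perp^2)>0$, although $\Gamma=-1$ and
the generator has the eigenvalue $+1$. Thus Eqs.~\eqref{result1} and
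\eqref{result3} both fail, and so does the second implication in
Eq.~\eqref{chain}.

The second example shows that this implication cannot be reversed, a point left
undecided in Ref.~\cite{PCB}. We reset toward $\openone/2$ and then apply
$\dot{\vec v}=-\vec v+(3v_y,0,0)$. All nonzero eigenvalues equal $-1$ at all
times. Yet $\sigma=g(v)(v^2-3v_xv_y)$ is negative in the accessible states
$\vec v=(s,s,0)$ with small $s\ne0$.

\section{Discussion and conclusions}\label{sec:conclusions}

We have determined how much memory the local second law permits. Whenever a
neighborhood of a full-rank IFP is accessible,
\begin{equation}
m=0\ \Rightarrow\ \sigma\ge0\ \Rightarrow\
\begin{cases}
N\le C\Gamma/r,\\
m\le C\Gamma h_d(\ell).
\end{cases}
\end{equation}
The bound on $m$ is of optimal order for every size of the accessible set, in
every dimension, and for every full-rank IFP other than $\openone/2$. For that
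one exception the second law is equivalent to P-divisibility. For all other
fixed points, memory can be hidden from the entropy production even when almost
the whole state space is still accessible.

The equivalence of Refs.~\cite{Theret,PCB} is therefore approached very slowly.
If the inaccessible margin has relative width $1-r\ll1$, the largest hidden
backflow rate for $d\ge3$ is asymptotically
\begin{equation}
2W\,\frac{\log\log[1/(1-r)]}{\log[1/(1-r)]}.
\end{equation}
The double logarithm is absent for a qubit, which has no third level through
which a transition with a negative rate can be bypassed.

Since the upper bounds do not need a unique IFP, they also apply to
$\Phi_t\otimes\mathrm{id}$ with a $d$-level ancilla and the IFP
$\pi\otimes\openone/d$, with all quantities defined for the extended system.
They then limit violations of CP-divisibility. We have not shown that they are
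optimal in that setting. We have also not optimized the constants, apart from
the factor 2 in Eq.~\eqref{result5}, and we have not treated IFPs that are not
full-rank states.

\appendix

\section{Approximate symmetries of the entropy}\label{app:rigid}

Here we prove Eq.~\eqref{rigid}. Let $\xi=\|K_\cL\|+\|T_\cL\|$. We work in an
eigenbasis of $\pi$ and extend all forms complex multilinearly. The integral
representation of the logarithm gives
\begin{align}
K(X,Y)&=\sum_{i,j}k_{ij}X_{ij}Y_{ji},\\
T(X,Y,Z)&=-\sum_{i,j,k}t_{ijk}(X_{ij}Y_{jk}+Y_{ij}X_{jk})Z_{ki},
\end{align}
where
\begin{align}
k_{ij}&=\int_0^\infty\frac{ds}{(\pi_i+s)(\pi_j+s)},\\
t_{ijk}&=\int_0^\infty\frac{ds}{(\pi_i+s)(\pi_j+s)(\pi_k+s)} .
\end{align}
These coefficients lie between positive constants that depend only on $p$.

We follow the standard way of obtaining an algebra from a metric and a cubic
form, and of decomposing it by idempotents \cite{Faraut}. Define a commutative
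product by $K(X\circ Y,Z)=-T(X,Y,Z)$, that is,
\begin{equation}
(X\circ Y)_{ik}=\sum_j\frac{t_{ijk}}{k_{ik}}(X_{ij}Y_{jk}+Y_{ij}X_{jk}).
\end{equation}
For every generator $\cD$ the definitions give
\begin{multline}
K\big(\cD[X\circ Y]-\cD[X]\circ Y-X\circ\cD[Y],Z\big)\\
=K_\cD(X\circ Y,Z)+T_\cD(X,Y,Z).
\end{multline}
So whenever $K_\cD$ and $T_\cD$ are $O(\xi)$, and $X$ and $Y$ have norm at most
one,
\begin{equation}\label{leibniz}
\cD[X\circ Y]=\cD[X]\circ Y+X\circ\cD[Y]+O(\xi).
\end{equation}

Put $e_i=\pi_iE_{ii}$. Multiplication by $e_i$ fixes $E_{ii}$ and annihilates
$E_{jk}$ for $j,k\ne i$. For $j\ne i$ it multiplies $E_{ij}$ and $E_{ji}$ by
$a_{ij}=\pi_it_{iij}/k_{ij}$, which is bounded away from zero. Evaluating the
integrals, we find
\begin{equation}
1-2a_{ij}=\coth y-\frac1y,\qquad y=\frac12\log\frac{\pi_j}{\pi_i},
\end{equation}
with the value zero at $y=0$. This function is strictly increasing, with slope
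$1/3$ at the origin. Since $y$ is bounded,
\begin{equation}\label{gap}
|\pi_i-\pi_j|\le C|1-2a_{ij}| .
\end{equation}

\emph{Diagonal matrices.} Equation~\eqref{leibniz} with $X=Y=e_i$ reads
$\cL[e_i]=2e_i\circ\cL[e_i]+O(\xi)$. Hence all entries of $\cL[e_i]$ are
$O(\xi)$, except possibly the off-diagonal ones in row and column $i$. For
these, Eq.~\eqref{gap} gives
\begin{equation}\label{off1}
(\pi_i-\pi_j)\,\cL[e_i]_{ij}=O(\xi).
\end{equation}
From $\sum_k\cL[e_k]=\cL[\pi]=0$ we also get
\begin{equation}\label{off2}
\cL[e_j]_{ij}=-\cL[e_i]_{ij}+O(\xi).
\end{equation}

Define a Hermitian $H$ with zero diagonal by
$H_{ij}=-\mathrm{i}\,\cL[e_i]_{ij}/\pi_i$ for $i<j$, where $\mathrm{i}$ is the
imaginary unit. By Eq.~\eqref{off1}, $\cH[\pi]=O(\xi)$. For $i<j$ we have
$\cH[e_i]_{ij}=\cL[e_i]_{ij}$, and Eqs.~\eqref{off1} and \eqref{off2} give
\begin{equation}
\cH[e_j]_{ij}=-\mathrm{i}\pi_jH_{ij}=\cL[e_j]_{ij}+O(\xi).
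\end{equation}
The transposed entries follow by Hermiticity. Thus $\cD=\cL-\cH$ satisfies
$\cD[e_i]=O(\xi)$ for all $i$.

Since $s_\cH=0$, both expressions in Eq.~\eqref{jets} vanish for $\cH$. Together
with $\cH[\pi]=O(\xi)$, this shows that $K_\cH$ and $T_\cH$ are $O(\xi)$. The
same then holds for $K_\cD$ and $T_\cD$, so Eq.~\eqref{leibniz} applies to
$\cD$.

\emph{Off-diagonal matrices.} For $i\ne j$, Eq.~\eqref{leibniz} gives
\begin{equation}
a_{ij}\cD[E_{ij}]=e_i\circ\cD[E_{ij}]+O(\xi).
\end{equation}
The entries of $\cD[E_{ij}]$ outside row and column $i$ are therefore $O(\xi)$.
The same argument applies with $e_j$. Denoting the two remaining entries by
$\alpha_{ij}$ and $\beta_{ij}$, we obtain
\begin{equation}
\cD[E_{ij}]=\alpha_{ij}E_{ij}+\beta_{ij}E_{ji}+O(\xi),
\end{equation}
with $\alpha_{ji}=\alpha_{ij}^*$. Now $K_\cD(E_{ij},E_{ij})=2k_{ij}\beta_{ij}$
and $K_\cD(E_{ij},E_{ji})=2k_{ij}\mathrm{Re}\,\alpha_{ij}$ are both $O(\xi)$.
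Hence $\cD[E_{ij}]=\mathrm{i}\omega_{ij}E_{ij}+O(\xi)$ for a real antisymmetric
matrix $\omega$.

For distinct $i,j,k$ we have $E_{ij}\circ E_{jk}=(t_{ijk}/k_{ik})E_{ik}$.
Equation~\eqref{leibniz} then gives
$\omega_{ik}=\omega_{ij}+\omega_{jk}+O(\xi)$, so that
$\omega_{ij}=\omega_{i1}-\omega_{j1}+O(\xi)$ for all $i$ and $j$. On every matrix
unit, $\cD$ thus agrees up to $O(\xi)$ with the generator of the Hamiltonian
$H'=-\sum_i\omega_{i1}E_{ii}$. We conclude that $\|\cL-\cH-\cH'\|\le C\xi$,
which is Eq.~\eqref{rigid}.

\section{Positivity of the entropy production rate for $d\ge3$}
\label{app:positive}

We prove Eq.~\eqref{strict} for the generator \eqref{example}. Constants may
depend on $\pi$, $\theta$ and $\kappa$, but not on $\ell$.

Suppose the statement is false. Then there is a sequence $\ell\to\infty$ with
states $\rho\in\cS_{r'}\setminus\{\pi\}$ such that
\begin{equation}\label{contra}
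\sigma_{\cL_0}(\rho)\le\delta\,\sigma_\cM(\rho).
\end{equation}
Let $q_1\ge\dots\ge q_d$ be the eigenvalues of $\rho$ and
$\psi_1,\dots,\psi_d$ its eigenvectors. Put $\Lambda=\log(1/q_d)$, so that
$\Lambda\le\ell+\log(2/p)$. After passing to a subsequence, either $\Lambda$ is
bounded or $\Lambda\to\infty$.

\emph{Bounded $\Lambda$.} The generator $\cG_{J^s}$ has Lindblad form. It obeys
detailed balance with respect to $\pi$ in the Gelfand-Naimark-Segal sense,
because $J^s$ is symmetric and the jump operators are matrix units in the
eigenbasis of $\pi$. These operators generate the full matrix algebra, so $\pi$
is the only stationary state. For any such generator in finite dimension there
is an $\alpha>0$ with $\sigma(\rho)\ge\alpha D(\rho\|\pi)$ for all full-rank
$\rho$ (Theorem~1.1 of Ref.~\cite{GaoRouze}).

The remainder $\cL_0-\theta\cG_{J^s}$ also has Lindblad form and annihilates
$\pi$, so its entropy production rate is nonnegative. Pinsker's inequality now
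gives $\sigma_{\cL_0}(\rho)\ge c\|\rho-\pi\|^2$. On the other hand
$|\sigma_\cM(\rho)|\le C\|\rho-\pi\|^2$, since $\cM[\pi]=0$ and the logarithm is
Lipschitz on states with bounded $\Lambda$. As $\delta\to0$, this contradicts
Eq.~\eqref{contra}.

\emph{Divergent $\Lambda$.} We evaluate Eq.~\eqref{sigma} in the eigenbasis of
$\rho$. The terms containing $\log\pi$ or $q_i\log q_i$ are bounded. For each of
the generators $\cL_0$ and $\cM$, with its own rates $w$, this leaves
\begin{equation}\label{sum}
\sigma(\rho)=\sum_{i\ne j}q_i\,w(\psi_i,\psi_j)\log\frac1{q_j}+O(1),
\end{equation}
and all terms of the sum are nonnegative.

For $\cM$, Eq.~\eqref{wJ} gives
\begin{equation}
\sum_{i\ne j}q_iw(\psi_i,\psi_j)\le\rho_{11}+\frac{\pi_1}{\pi_2}\rho_{22}\le1 .
\end{equation}
Hence $\sigma_\cM\le\Lambda+O(1)$. Because $x^{-1}\log x$ decreases for $x\ge e$
and $\Lambda\le\ell+O(1)$, we have $\delta\Lambda\le(\kappa+o(1))\log\Lambda$.
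By Eq.~\eqref{contra}, the sum $\Sigma$ in Eq.~\eqref{sum} for $\cL_0$ obeys
\begin{equation}\label{Sigma}
\Sigma\le(\kappa+o(1))\log\Lambda .
\end{equation}

All entries of $J^0$ except $J^0_{12}$ are at least $\theta$. The rates of
$\cL_0$ therefore satisfy
\begin{equation}\label{wlow}
w(\varphi,\psi)\ge\theta\big(1-|\langle1|\varphi\rangle|^2
|\langle2|\psi\rangle|^2\big).
\end{equation}
Keeping only a term with $j=d$ in Eq.~\eqref{Sigma}, we find
\begin{equation}\label{last}
q_i\,w(\psi_i,\psi_d)=O(\log\Lambda/\Lambda)\qquad(i<d).
\end{equation}
Since $q_1\ge1/d$, Eqs.~\eqref{wlow} and \eqref{last} imply
$|\langle1|\psi_1\rangle|\to1$. For $1<i<d$, orthogonality then gives
$\langle1|\psi_i\rangle\to0$, so eventually $w(\psi_i,\psi_d)\ge\theta/2$.
Equation~\eqref{last} now yields $q_i=O(\log\Lambda/\Lambda)$.

It follows that $q_1\to1$ and that $\log(1/q_j)\ge(1-o(1))\log\Lambda$ for every
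$j\ge2$. Keeping only the terms with $i=1$, we obtain
\begin{equation}
\Sigma\ge(1-o(1))\log\Lambda\sum_{j\ge2}w(\psi_1,\psi_j).
\end{equation}
The last sum is the escape rate of $\psi_1$ under $\cL_0$. It converges to the
escape rate of $|1\rangle$, which is at least $J^0_{13}/\pi_1\ge1$. Since
$\kappa<1$, this contradicts Eq.~\eqref{Sigma} and completes the proof.

\begin{thebibliography}{99}
\bibitem{BLP} H.-P. Breuer, E.-M. Laine, and J. Piilo,
Phys. Rev. Lett. \textbf{103}, 210401 (2009).
\bibitem{Esposito} M. Esposito, K. Lindenberg, and C. Van den Broeck,
New J. Phys. \textbf{12}, 013013 (2010).
\bibitem{Landi} G. T. Landi and M. Paternostro,
Rev. Mod. Phys. \textbf{93}, 035008 (2021).
\bibitem{Spohn} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{Strasberg} P. Strasberg and M. Esposito,
Phys. Rev. E \textbf{99}, 012120 (2019).
\bibitem{Theret} G. Th\'eret, D. Sugny, and C. L. Latune, \emph{Entropy
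production versus memory effects in two-level open quantum systems},
arXiv:2601.21930.
\bibitem{PCB} I. A. Picatoste, A. Colla, and H.-P. Breuer, \emph{Local approach
to entropy production in the nonequilibrium dynamics of open quantum systems},
arXiv:2603.01861.
\bibitem{Marcantoni} S. Marcantoni, S. Alipour, F. Benatti, R. Floreanini, and
A. T. Rezakhani, Sci. Rep. \textbf{7}, 12447 (2017).
\bibitem{DeSantis} D. De Santis, M. Johansson, B. Bylicka, N. K. Bernardes, and
A. Ac\'in, \emph{Witnessing non-Markovian dynamics through correlations},
arXiv:1903.12218.
\bibitem{Abiuso} P. Abiuso, M. Scandi, D. De Santis, and J. Surace,
SciPost Phys. \textbf{15}, 014 (2023); arXiv:2204.04072.
\bibitem{Lorenzo} S. Lorenzo, F. Plastina, and M. Paternostro,
Phys. Rev. A \textbf{88}, 020102(R) (2013).
\bibitem{Kossakowski} A. Kossakowski, Bull. Acad. Pol. Sci., S\'er. Sci. Math.
Astron. Phys. \textbf{20}, 1021 (1972).
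\bibitem{CKR} D. Chru\'sci\'nski, A. Kossakowski, and \'A. Rivas,
Phys. Rev. A \textbf{83}, 052128 (2011).
\bibitem{Wissmann} S. Wi{\ss}mann, H.-P. Breuer, and B. Vacchini,
Phys. Rev. A \textbf{92}, 042108 (2015).
\bibitem{MHR} A. M\"uller-Hermes and D. Reeb,
Ann. Henri Poincar\'e \textbf{18}, 1777 (2017).
\bibitem{Molnar} L. Moln\'ar, J. Pitrik, and D. Virosztek, \emph{Maps on
positive definite matrices preserving Bregman and Jensen divergences},
arXiv:1509.02316.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).
\bibitem{Theret25} G. Th\'eret, C. Lombard-Latune, and D. Sugny,
\emph{Characterization of P-divisibility in two-level open quantum systems},
arXiv:2502.15498.
\bibitem{Filippov} S. N. Filippov, A. N. Glinov, and L. Lepp\"aj\"arvi,
Lobachevskii J. Math. \textbf{41}, 617 (2020).
\bibitem{Faraut} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}
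(Clarendon, Oxford, 1994).
\bibitem{GaoRouze} L. Gao and C. Rouz\'e,
Arch. Ration. Mech. Anal. \textbf{245}, 183 (2022); arXiv:2102.04146.
\end{thebibliography}

\end{document}
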